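\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\lead}{\mathit{lead}}

\title{Balancing Two Spanning Trees\\ by Exchanging Single Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Khuller, Raghavachari and Young.
For every $\alpha>1$, a rooted graph has a spanning tree that stretches
distances from the root by a factor of at most $\alpha$ and weighs at most
$1+2/(\alpha-1)$ times the minimum. This tree can be built in linear time
from a minimum spanning tree and a shortest-path tree.

Our algorithm is one loop. It examines each edge of the minimum spanning
tree once, and either keeps it or exchanges it for a single edge of the
shortest-path tree. The edges chosen are the answer: no paths are added,
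no distances are updated, and no cycles have to be removed.
\end{abstract}

\section{Introduction}

Among the spanning trees of a weighted graph, a \emph{minimum spanning
tree} is the cheapest to build, while a \emph{shortest-path tree} gives
every vertex its fastest route to a chosen root. Either can be very poor by
the standard of the other. Khuller, Raghavachari and Young \cite{KRY}
determined how well one tree can meet both standards, and named such a tree
a \emph{Light Approximate Shortest-path Tree} (LAST).

Throughout, $G$ is a connected undirected graph with $n$ vertices, $m$
edges, non-negative edge weights $w$, and a root $r$. We write $D_H(u,v)$
for the distance between $u$ and $v$ in a subgraph $H$, and $w(H)$ for the
total weight of $H$.

\begin{definition}
A spanning tree $T$ of $G$ is an \emph{$(\alpha,\beta)$-LAST} rooted at $r$
if it has these two properties.
\begin{itemize}
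\item (Distance) $D_T(r,v)\le\alpha\,D_G(r,v)$ for all vertices $v$.
\item (Weight) $w(T)\le\beta\,w(T_M)$, where $T_M$ is a minimum spanning
tree.
\end{itemize}
\end{definition}

Our purpose is to simplify the proof of the main theorem of \cite{KRY}.

\begin{mytheorem}[Section \ref{algSec}]\label{main}
If $\alpha>1$ and $\beta\ge 1+\frac{2}{\alpha-1}$, then $G$ has an
$(\alpha,\beta)$-LAST rooted at $r$. One can be found in $O(n)$ time from a
minimum spanning tree and a shortest-path tree rooted at $r$, and in
$O(m+n\log n)$ time from $G$ alone.
\end{mytheorem}

No smaller $\beta$ works for all graphs \cite{KRY}.

Earlier proofs repair a vertex that is too far from the root by adding its
whole shortest path. These paths overlap and close cycles, so further work
is needed to arrive at a tree in linear time. We add only the \emph{last
edge} of the path, and let induction take care of the vertex at its other
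end. One edge enters for each edge that leaves, so the argument that bounds
the distances also shows that the result is a tree.

\section{Related Work}

Awerbuch, Baratz and Peleg \cite{ABP1} introduced \emph{shallow-light}
trees, which have small diameter and small weight. Cong, Kahng, Robins,
Sarrafzadeh and Wong \cite{CKRSW} bounded the radius instead, and Awerbuch,
Baratz and Peleg \cite{ABP2} obtained an
$(\alpha,1+\frac{4}{\alpha-1})$-LAST. These constructions walk around the
minimum spanning tree and add shortest paths at selected points of the
walk. So does the construction in \cite{KRY}, and so do later ones such as
\cite{ES,EFN}. In \cite{KRY}, a tree and a set of distance estimates are
maintained by edge relaxations, a recursive procedure splices in the paths,
and their weight is bounded by a telescoping sum or a potential function.
We need none of these.

The work closest to ours is that of Le, Solomon, Than, T\'oth and Zhang
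\cite[Section 2.1]{LSTTZ} on Euclidean point sets. They scan the minimum
spanning tree from the leaves up. A subtree is cut off once its weight,
counting the edge above it, reaches $\lambda(\alpha-1)$ times the distance
from the root to its nearest vertex, and it then pays for a shortcut to the
root. They take $\lambda=3/5$ and use geometry to control distances. With
$\lambda=1/2$ their estimates need no geometry and lead to the constants of
Theorem~\ref{main}. In a general graph, however, the shortcuts become
shortest paths that run through other subtrees, and a second stage must
extract a tree from the union.

We share with \cite{LSTTZ} the bottom-up cutting, the charging of each new
connection to the part cut off, and the routing through the top of that
part. Bottom-up cutting was used earlier for cost-distance Steiner trees
\cite{KH,FHS}. What we add is reconnection by a single edge, together with
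the choice of vertex that makes one edge enough: the vertex of largest
\emph{excess}, in place of the vertex nearest the root. Passing the most
urgent demand up a tree is a familiar device in center location \cite{KaH},
and our induction resembles the usual stretch argument for $\Theta$-graphs
\cite{KG}.

\section{The Algorithm}\label{algSec}

The input is $\alpha>1$, a minimum spanning tree $T_M$, and a shortest-path
tree $T_S$. Both trees are rooted at $r$.

The algorithm cuts $T_M$ into pieces, working from the leaves up. Each
growing piece is represented by the vertex that $T_M$ serves worst. As soon
as the path climbing from that vertex is long enough to pay for the
vertex's parent edge in $T_S$, the piece is cut off and hung from that
edge.

\subsection{Excess.}

For a vertex $v$, put
\[
h(v)=D_{T_M}(r,v),\qquad d(v)=D_{T_S}(r,v),\qquad x(v)=h(v)-\alpha\,d(v).
\]
The \emph{excess} $x(v)$ is the amount by which $T_M$ misses the distance
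requirement at $v$. For $v\ne r$, let $q(v)$ be the parent of $v$ in $T_S$,
and let
\[
\ell(v)=d(v)-d(q(v))
\]
be the weight of the edge $(q(v),v)$. Put $\ell(r)=0$. None of these
numbers changes while the algorithm runs.

\subsection{The algorithm as a sequence of exchanges.}

Figure~\ref{alg} shows the whole algorithm. It stores one vertex,
$\lead[v]$, for each vertex $v$.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{4.9in}
\begin{tabbing}
99\ \=\quad\=\quad\={\bf then} \=\kill
{\sc Exchange}$(T_M,T_S,r,\alpha)$\\
1\> $T\leftarrow\emptyset$;\ \ $\lead[v]\leftarrow v$ for every vertex $v$\\
2\> {\bf for} each $v\ne r$, in postorder of $T_M$, {\bf do}\\
3\>\> $u\leftarrow$ the parent of $v$ in $T_M$;\ \ $s\leftarrow\lead[v]$\\
4\>\> {\bf if} $2\,(h(s)-h(u))<(\alpha-1)\,\ell(s)$\\
5\>\>\> {\bf then}\> put $(u,v)$ in $T$\\
6\>\>\>\> {\bf if} $x(s)\ge x(\lead[u])$ {\bf then} $\lead[u]\leftarrow s$\\
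7\>\>\> {\bf else}\> put $(q(s),s)$ in $T$\\
8\> {\bf return} $T$
\end{tabbing}
\end{minipage}}
\caption{Each edge $(u,v)$ of $T_M$ is kept (line 5) or exchanged (line 7).}
\label{alg}
\end{figure}

\subsection{A sample execution.}

Take $\alpha=2$. Let $T_M$ consist of the edges $(r,a)$ and $(a,b)$ of
weight $8$, and $(b,c)$ and $(b,f)$ of weight $4$. Let the other edges of
$G$ be $(r,c)$ of weight $9$ and $(r,f)$ of weight $11$. The excesses of
$a,b,c,f$ are $-8,-10,2,-2$.

The edges $(b,c)$ and $(b,f)$ are kept, since $8<9$ and $8<11$, and
$\lead[b]$ becomes $c$. The edge $(a,b)$ fails the test, since $24\ge9$,
and is exchanged for $(r,c)$. Finally $(r,a)$ is exchanged for itself. The
result weighs $25$, against $24$ for $T_M$ and $32$ for $T_S$. Its only
stretched vertex is $f$, at distance $17\le2\cdot11$.

\subsection{Analysis of the algorithm.}

The edges kept in line 5 divide the vertices into subtrees of $T_M$, which
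we call \emph{pieces}. Consider a piece with top vertex $t$. Its
\emph{leader} is the final value $s$ of $\lead[t]$.

Children are handled before their parents, so line 6 makes $s$ a vertex of
largest excess in the piece. That is,
\begin{equation}\label{worst}
h(z)-h(s)\le\alpha\,(d(z)-d(s))\quad\text{for every $z$ in the piece.}
\end{equation}
Either $s=t$, or $s$ passed the test in line 4 with $u=t$. In both cases
\begin{equation}\label{near}
2\,(h(s)-h(t))\le(\alpha-1)\,\ell(s).
\end{equation}
If $t\ne r$, then $s$ failed the test when $v=t$, so $T$ contains the edge
$(q(s),s)$.

\begin{lemma}\label{dist}
$T$ is a spanning tree, and $D_T(r,z)\le\alpha\,d(z)$ for every vertex $z$.
\end{lemma}

\begin{proof}
As $T$ has at most $n-1$ edges, it is enough to find in $T$ a walk from
each $z$ to $r$ of weight at most $\alpha\,d(z)$. We use induction on
$d(z)$, breaking ties by the number of edges between $z$ and $r$ in $T_S$.
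Let the piece of $z$ have top $t$ and leader $s$.

If $t=r$, then (\ref{near}) and $\ell(s)\le d(s)$ give
$h(s)\le\alpha\,d(s)$. So $h(z)\le\alpha\,d(z)$ by (\ref{worst}), and the
path from $z$ to $r$ in the piece will do.

Otherwise, walk from $z$ up to $t$, down to $s$, and across to $y=q(s)$. By
(\ref{worst}) and (\ref{near}), this walk has weight
\begin{align*}
\bigl(h(z)-h(s)\bigr)+2\bigl(h(s)-h(t)\bigr)+\ell(s)
&\le\alpha\bigl(d(z)-d(s)\bigr)+\alpha\,\ell(s)\\
&=\alpha\,d(z)-\alpha\,d(y).
\end{align*}
If its weight is positive, then $d(y)<d(z)$, and induction continues the
walk from $y$ to $r$ at a cost of at most $\alpha\,d(y)$.

If its weight is zero, then $\ell(s)=0$ and $x(z)=x(s)$. A vertex with
$\ell(s)=0$ never passes the test in line 4, so $s=t$. By line 6, $t$
remains its own leader only if all other vertices of the piece have smaller
excess. Hence $z=s$, so $y$ is the parent of $z$ in $T_S$, and induction
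applies to $y$ as before.
\end{proof}

\begin{lemma}\label{weight}
$w(T)\le\bigl(1+\frac{2}{\alpha-1}\bigr)\,w(T_M)$.
\end{lemma}

\begin{proof}
The kept edges weigh at most $w(T_M)$. An edge chosen in line 7 has weight
$\ell(s)\le\frac{2}{\alpha-1}\,(h(s)-h(u))$, and $h(s)-h(u)$ is the weight
of the path from $s$ up to $u$ in $T_M$. Every edge of that path joins a
vertex in the piece of $s$ to its parent. So the paths belonging to
different pieces share no edge, and together they weigh at most $w(T_M)$.
\end{proof}

One traversal of each tree yields $h$, $d$, $q$, $\ell$, $x$ and the
postorder, and the loop takes constant time per vertex. The total is
$O(n)$. When the two trees are not supplied, the algorithms of Fredman and
Tarjan \cite{FT} find each of them in $O(m+n\log n)$ time. Since
$d(z)=D_G(r,z)$, Theorem~\ref{main} follows.

\medskip\noindent
{\bf Observation:} Neither lemma uses the optimality of $T_M$ or $T_S$.
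They hold for any two spanning trees, so the extension in \cite{KRY} to
approximate input trees needs no separate argument.

\section{Conclusions}

The optimal balance between a minimum spanning tree and a shortest-path
tree is reached by one pass of single-edge exchanges. The test in line 4
accounts for both bounds: where it succeeds, the leader is close enough to
serve its whole piece, and where it fails, the new edge is paid for.

We have treated only the sequential theorem. A parallel algorithm is also
given in \cite{KRY}. Can the exchanges made here be computed in logarithmic
time on $n$ processors?

\begin{thebibliography}{99}

\bibitem{ABP1} B.~Awerbuch, A.~Baratz and D.~Peleg.
Cost-sensitive analysis of communication protocols.
\emph{Proc.\ 9th ACM PODC}, 1990.

\bibitem{ABP2} B.~Awerbuch, A.~Baratz and D.~Peleg.
Efficient broadcast and light-weight spanners. Manuscript, 1991.

\bibitem{CKRSW} J.~Cong, A.~B.~Kahng, G.~Robins, M.~Sarrafzadeh and
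C.~K.~Wong. Provably good performance-driven global routing.
\emph{IEEE Trans.\ Computer-Aided Design} 11 (1992), 739--752.

\bibitem{EFN} M.~Elkin, A.~Filtser and O.~Neiman.
Distributed construction of light networks. arXiv:1905.02592, 2019.

\bibitem{ES} M.~Elkin and S.~Solomon.
Steiner shallow-light trees are exponentially lighter than spanning ones.
\emph{SIAM J.\ Comput.} 44 (2015), 996--1025.

\bibitem{FHS} F.~Foos, S.~Held and Y.~K.~D.~Spitzley.
Tighter approximation for the uniform cost-distance Steiner tree problem.
arXiv:2305.03381, 2023.

\bibitem{FT} M.~L.~Fredman and R.~E.~Tarjan.
Fibonacci heaps and their uses in improved network optimization algorithms.
\emph{J.\ ACM} 34 (1987), 596--615.

\bibitem{KaH} O.~Kariv and S.~L.~Hakimi.
An algorithmic approach to network location problems. I: The $p$-centers.
\emph{SIAM J.\ Appl.\ Math.} 37 (1979), 513--538.

\bibitem{KG} J.~M.~Keil and C.~A.~Gutwin.
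Classes of graphs which approximate the complete Euclidean graph.
\emph{Discrete Comput.\ Geom.} 7 (1992), 13--28.

\bibitem{KH} A.~Khazraei and S.~Held.
An improved approximation algorithm for the uniform cost-distance Steiner
tree problem. \emph{Proc.\ WAOA 2020}.

\bibitem{KRY} S.~Khuller, B.~Raghavachari and N.~Young.
Balancing minimum spanning trees and shortest-path trees.
\emph{Algorithmica} 14 (1995), 305--321. arXiv:cs/0205045.

\bibitem{LSTTZ} H.~Le, S.~Solomon, C.~Than, C.~D.~T\'oth and T.~Zhang.
Improved Euclidean shallow light trees. arXiv:2608.03951, 2026.

\end{thebibliography}
\end{document}
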